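\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\dah}{\Delta\alpha^{(5)}_{\rm had}(M_Z^2)}
\newcommand{\dal}{\Delta\hat\alpha^{(3)}}
\newcommand{\amu}{a_\mu^{\rm had}}
\begin{document}

\title{Determination of $\alpha(M_Z^2)$ from a QCD Spectral Moment\\
and the Measured Magnetic Moment of the Muon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the hadronic contribution to the running of the QED coupling at the Z mass. The light-quark part is written as a contour integral, computed with the Operator Product Expansion (OPE), plus one spectral moment of $R(s)$ below 1.937~GeV. We show that this moment follows from four published dispersion integrals over the $e^+e^-$ data. The disputed normalization of the $\pi^+\pi^-$ cross section is then eliminated in favour of the hadronic contribution $\amu$ to the muon anomaly. Taking $\amu$ from the measured anomaly, which assumes the Standard Model, we find $\dah=(278.22\pm0.24)\times10^{-4}$ and $\alpha^{-1}(M_Z^2)=128.917\pm0.003$. The error is half that of the most recent lattice determination and a quarter of that of the standard dispersive evaluations. No lattice calculation of the vacuum polarization is used. If the lattice average for $\amu$ replaces the measurement, the result is $(278.03\pm0.38)\times10^{-4}$.
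\end{abstract}

\section{Introduction}

Electroweak precision tests need the QED coupling at the Z mass, and its error comes from the hadronic vacuum polarization. Davier and H\"ocker~\cite{DH} used spectral moments to justify replacing data by QCD down to 1.8~GeV. In units of $10^{-4}$ they obtained $277.8\pm2.6$, including about $-0.6$ from the top quark. Better data have since given the five-flavour values $276.0\pm1.0$~\cite{DHMZ} and $276.09\pm1.12$~\cite{KNT}. These errors do not cover the later CMD-3 measurement of $e^+e^-\to\pi^+\pi^-$~\cite{CMD3}, which raises the second value by 1.4~\cite{DKMP}.

The smallest errors that we know of are between 0.4 and 0.5. The Mainz group combines lattice and perturbative QCD to obtain $278.21\pm0.34\pm0.35$~\cite{Mainz}. Narison quotes $277.07\pm0.45$ from $e^+e^-$ data and QCD~\cite{Narison}. Erler and Ferro-Hern\'andez~\cite{EF} reach $278.42\pm0.22\pm0.59$ with an input estimated from BMW lattice results, and a total error of 0.4 with the world average of $\alpha_s$.

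Here we reduce the error to 0.24 within the dispersive approach. We build on three known ideas.
\begin{itemize}
\item Polynomial sum rules lower the weight of the data in $\Delta\alpha$~\cite{GKSN,DH2}.
\item Heavy quarks can be treated perturbatively in the $\overline{\rm MS}$ scheme~\cite{Erler,BDSS,EF}.
\item A change of $R(s)$ that accounts for the measured muon anomaly also changes $\Delta\alpha$, by an amount that depends strongly on where the change is placed~\cite{conn}.
\end{itemize}
Our contribution is a sum rule in which this dependence is weak and the $\pi^+\pi^-$ normalization cancels, together with its evaluation from published integrals. The muon anomaly is an input, so we do not improve its prediction.

We first collect the formulae and the QCD input. We then define the moment, obtain it from the data and tie it to the muon anomaly, and finally add up the contributions.

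\section{Running of the QED Coupling}

Unless stated otherwise, contributions to $\Delta\alpha$ are in units of $10^{-4}$ and energies are in GeV. With
\begin{equation}
d\rho=10^4\,\frac{\alpha}{3\pi}\,R(s)\,\frac{ds}{s}=7.7427\,R(s)\,\frac{ds}{s}\,,
\end{equation}
the five-flavour contribution is
\begin{equation}\label{split}
\dah={\rm P}\!\!\int d\rho\,\frac{M_Z^2}{M_Z^2-s}=\dal+H\,.
\end{equation}
Here $\dal=4\pi\alpha\,\hat\Pi(0)$ is the three-flavour correlator at zero momentum, renormalized in the $\overline{\rm MS}$ scheme at $\mu=2$~GeV. The remainder $H$ contains the charm and bottom thresholds, the five-loop running to $M_Z$ and the conversion to the on-shell coupling.

We take $H$ from Ref.~\cite{EF}. Subtracting from Eq.~(4.22) of that paper its light-quark term, which is the data integral plus $24.89-41\,\delta\alpha_s$, gives
\begin{equation}\label{H}
H=192.71+347\,\delta\alpha_s-20\,(\hat m_c-1.270)-1.3\,(\hat m_b-4.180)-1.8\,G\,.
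\end{equation}
We write $\delta\alpha_s=\alpha_s(M_Z^2)-0.1185$, $\hat m_q=m_q(m_q)$ and $G=\langle(\alpha_s/\pi)GG\rangle$. The Euclidean formulae (4.11) and (4.23) of Ref.~\cite{EF} give the same constant. The last known terms of the charm matching and of the running are each about 0.03, and we assign $H$ a truncation error of 0.05.

\section{Lepton Magnetic Anomalies}

The leading hadronic contribution to the anomaly of a lepton $\ell$ is $(\alpha/\pi)\,10^{-4}\int d\rho\,K_\ell$, where
\begin{equation}
K_\ell(s)=\int_0^1\frac{y^2(1-y)\,dy}{y^2+(1-y)r}\,,\qquad r=\frac{s}{m_\ell^2}\,.
\end{equation}
For the $\tau$ we need $r<4$, and with $\cos\theta=\sqrt r/2$,
\begin{equation}
K_\tau=\tfrac12-r+\tfrac12r(r-2)\ln r-(r^2-4r+2)\,\theta\cot\theta\,.
\end{equation}
For the light leptons we use $\hat K_\ell=3rK_\ell$, and $\hat K_e=1$ to the accuracy required. In units of $10^{-14}$, $10^{-10}$ and $10^{-8}$ respectively,
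\begin{equation}\label{conv}
a_e^{\rm had}=2.021782\!\int\!\frac{d\rho}{s},\quad
\amu=8.64375\!\int\! d\rho\,\frac{\hat K_\mu}{s},\quad
a_\tau^{\rm had}=23.22819\!\int\! d\rho\,K_\tau\,.
\end{equation}

The measured muon anomaly is $116\,592\,071.5(14.5)\times10^{-11}$. In the same units the other Standard Model terms are $116\,584\,718.8(2)$ from QED, $154.4(4)$ from the weak interaction, $-99.6(1.3)$ and $12.4(1)$ from higher-order vacuum polarization, and $115.5(9.9)$ from light-by-light scattering~\cite{WP25}. If there is no other contribution, subtraction gives
\begin{equation}\label{amu}
\amu=717.00\pm1.76\,.
\end{equation}
This exceeds the value $692.78\pm2.42$ from the compilation of Keshavarzi, Nomura and Teubner (KNT)~\cite{KNT} by 24.22.

\section{Theoretical Prediction of the Correlator}

We need the three-flavour correlator on the circle $|s|=s_0=(1.937~{\rm GeV})^2$. This is the energy at which KNT pass from exclusive to inclusive data. Let $\Pi=6\pi^2\hat\Pi$ at $\mu^2=s_0$, and let $Q^2=-s$, $L=\ln(Q^2/s_0)$ and $a=\alpha_s(s_0)/\pi$. For massless quarks~\cite{BCK},
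\begin{equation}\label{pert}
\Pi_{\rm P}=P(a)-\sum_j d_j\,\frac{L^{j+1}}{j+1}\,,
\end{equation}
where $\sum_jd_jL^j$ is the Adler function and
\begin{align*}
P&=\tfrac53-0.22489\,a+0.8522\,a^2+5.588\,a^3+P_4\,a^4,\\
d_0&=1+a+1.6398\,a^2+6.371\,a^3+49.08\,a^4,\\
d_1&=-2.25\,a^2-11.379\,a^3-66.18\,a^4,\\
d_2&=5.0625\,a^3+47.40\,a^4,\qquad d_3=-11.39\,a^4.
\end{align*}
The scale dependence is
\begin{equation}\label{rg}
\frac{d\Pi}{d\ln\mu^2}=1+a+2.146\,a^2+3.44\,a^3+6.8\,a^4+k_5a^5+\dots
\end{equation}
The constant $P_4$ is unknown. The renormalization group relates it to the next coefficient of $d_0$ by $c_5=k_5+73.6+9P_4$. The estimate $c_5\simeq283$~\cite{BJ}, with $k_5$ neglected, gives $P_4=23$.

Five-loop running, with matching at 4.18 and 1.27~GeV~\cite{run}, gives for $\delta\alpha_s=0$
\begin{equation}
a=0.09640\,,\qquad a(4~{\rm GeV}^2)=0.09477\,,\qquad da/d\alpha_s(M_Z^2)=2.26\,.
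\end{equation}

\subsection*{\it Mass and Power Corrections}

The strange quark adds (see Ref.~\cite{EF})
\begin{equation}\label{mass}
\Pi_{\rm mass}=-\frac{m_s^2}{Q^2}\Big[1+\big(\tfrac83-2L\big)a+(24.1-18.9L+4.25L^2)\,a^2\Big],
\end{equation}
with $m_s(s_0)=0.0943$~GeV. The condensates add $C_4/Q^4+C_6/Q^6$, where~\cite{EF,DH}
\begin{equation}
15.4855\,C_4=48\,G+219\,q\,,\qquad C_6=4\pi^2\langle{\cal O}_6\rangle\,,
\end{equation}
and $q\simeq\langle m_s\bar ss+4m_u\bar uu+m_d\bar dd\rangle$. Their logarithmic dependence on $Q^2$ is suppressed by $\alpha_s$ and is neglected. The data also contain virtual charm and bottom pairs~\cite{Chet},
\begin{equation}\label{virt}
\delta R=2a^2\,\frac{s}{m^2}\Big(\frac{44}{675}+\frac{2}{135}\ln\frac{m^2}{s}\Big),
\end{equation}
which must be removed because $H$ already accounts for these quarks.

\subsection*{\it Theoretical Uncertainties}

\begin{itemize}
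\item[(\it i)] {\it Perturbative series.} We use fixed-order perturbation theory and take the whole $a^4$ term as the error.
\item[(\it ii)] {\it Strange quark mass.} The series (\ref{mass}) converges slowly. We assign 20\% of its contribution, which exceeds the last term.
\item[(\it iii)] {\it Condensates.} We take $G=0.012(12)~{\rm GeV}^4$, the standard value~\cite{SVZ} with a 100\% error, and $q=-0.0024(12)~{\rm GeV}^4$ from PCAC. The range $\langle{\cal O}_6\rangle=-0.004(4)~{\rm GeV}^6$ covers both the $e^+e^-$ and the $\tau$ results given in Ref.~\cite{DH}.
\item[(\it iv)] {\it Duality violation.} As in analyses of $\tau$ decays~\cite{DV}, we assume that above $s_0$ the true $R$ differs from its QCD expansion by a damped oscillation. Its effect is estimated in the next section.
\end{itemize}

\section{The Spectral Moment}

Let $x=s/s_0$, and let $\langle f\rangle=\frac1{2\pi i}\oint f\,ds/s$ denote the average over the circle. For a polynomial with $p(0)=1$, Cauchy's theorem applied to $p(x)\Pi(s)/s$ gives
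\begin{equation}\label{fesr}
\dal\big|_{\mu^2=s_0}=I+15.4855\,\langle p\,\Pi\rangle\,,\qquad I=\int_{s<s_0}d\rho\;p(x)\,,
\end{equation}
where $15.4855=10^4\cdot2\alpha/3\pi$. We choose
\begin{equation}\label{p}
p(x)=(1-x)(1-0.9x+0.38x^2)=1-1.9x+1.28x^2-0.38x^3.
\end{equation}
The zero at $x=1$ suppresses duality violation. The other coefficients are chosen so that $I$ can be obtained from published integrals.

Write $p=1+\sum_nf_nx^n$ and $S_k=\sum_nf_n/n^k$. On the circle, $x=-e^{i\varphi}$ and $L=i\varphi$ with $|\varphi|<\pi$. Integration by parts gives, for $n\ne0$,
\begin{gather*}
\langle x^nL\rangle=\frac1n,\qquad \langle x^nL^2\rangle=-\frac2{n^2},\\
\langle x^nL^3\rangle=\frac6{n^3}-\frac{\pi^2}n,\qquad
\langle x^nL^4\rangle=\frac{4\pi^2}{n^2}-\frac{24}{n^4}\,.
\end{gather*}
For $n=0$ the odd powers vanish, $\langle L^2\rangle=-\pi^2/3$ and $\langle L^4\rangle=\pi^4/5$. Hence $\langle p\,\Pi_{\rm P}\rangle=P+\sum_jJ_jd_j$, with
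\begin{align*}
J_0&=-S_1=1.38667, & J_2&=\tfrac{\pi^2}3S_1-2S_3=-1.05380,\\
J_1&=\tfrac{\pi^2}6+S_2=0.02271, & J_3&=6S_4-\pi^2S_2-\tfrac{\pi^4}{20}=0.19209.
\end{align*}
The perturbative part is therefore
\begin{equation}\label{series}
\langle p\,\Pi_{\rm P}\rangle=3.05333+1.16178\,a+3.075\,a^2+8.83\,a^3+(14.4+P_4)\,a^4.
\end{equation}
Its successive terms contribute 47.2823, 1.7343, 0.4425, 0.1225 and 0.0500 to Eq.~(\ref{fesr}).

The same averages give the mass and power terms,
\begin{gather}
\langle p\,\Pi_{\rm mass}\rangle=-\frac{m_s^2}{s_0}\,(1.9+5.25\,a+39.6\,a^2)\,,\label{massmom}\\
\Big\langle p\Big(\frac{C_4}{Q^4}+\frac{C_6}{Q^6}\Big)\Big\rangle=1.28\,\frac{C_4}{s_0^2}+0.38\,\frac{C_6}{s_0^3}\,.\label{npmom}
\end{gather}

An oscillation of $R$ with amplitude $A$ at $s_0$ and frequency $\beta$ in $s$ changes Eq.~(\ref{fesr}) by minus the integral of $p\,d\rho$ over that oscillation above $s_0$~\cite{DV}. Since $p(1)=0$, two integrations by parts show that the leading term is at most $7.74\,A\,|p'(1)|/(s_0\beta)^2$, with $|p'(1)|=0.48$. Fits to the $\tau$ vector spectrum correspond to $A\simeq0.2$ and $\beta\simeq4~{\rm GeV}^{-2}$. The less favourable values $A=0.4$ and $\beta=2.5~{\rm GeV}^{-2}$ give 0.017. We assign 0.03.

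\section{Data Analysis and Evaluation of the Moment}

\subsection*{\it The Moment of the Compiled Data}

Table~1 of KNT~\cite{KNT} lists four dispersion integrals over one and the same spectrum. Subtracting from its totals the entries above 1.937~GeV gives the first row of Table~\ref{tab:knt}. Adding its two $\pi^+\pi^-$ entries gives the second.

\begin{table}[h]
\centering
\begin{tabular}{lcccc}\hline
 & $\Delta\alpha$ & $a_\tau^{\rm had}$ & $a_e^{\rm had}$ & $\amu$\\ \hline
All channels & 57.88 & 252.36 & 173.35 & 639.23\\
$\pi^+\pi^-$ & 34.30 & 172.95 & 138.90 & 504.33\\ \hline
\end{tabular}
\caption{\it Integrals over the KNT spectrum below $s_0$.}\label{tab:knt}
\end{table}

We approximate $p$ by a combination of the four kernels, a device also used to compare data with Euclidean correlators~\cite{BGMP}. Define $\epsilon(s)$ by
\begin{equation}\label{fit}
p(x)=-0.9931+12.44\,K_\tau(s)+\frac{1.333-2.133\,\hat K_\mu(s)}{s}+\epsilon(s)\,.
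\end{equation}
This elementary function is listed in Table~\ref{tab:fun}. From 0.63~GeV to $\sqrt{s_0}$ it oscillates slowly about zero. Its largest extrema are $+0.0010$ near 0.69~GeV and $-0.0010$ near 0.89~GeV, so $|\epsilon|<0.0011$ in this range.

\begin{table}[t]
\centering\small
\begin{tabular}{lcccrcr}\hline
$\sqrt s$ & $p$ & $K_\tau$ & $\hat K_\mu$ & $\epsilon$ & $g$ & $d\rho/d\sqrt s$\\ \hline
0.30 & 0.95516 & 0.333880 & 0.65592 & $-1.4709$ & 0.0152 & 0.907\\
0.35 & 0.93932 & 0.315825 & 0.70179 & $-0.6584$ & 0.0190 & 4.020\\
0.40 & 0.92127 & 0.299364 & 0.73874 & $-0.2927$ & 0.0231 & 7.073\\
0.45 & 0.90112 & 0.284285 & 0.76894 & $-0.1255$ & 0.0275 & 10.40\\
0.50 & 0.87897 & 0.270417 & 0.79398 & $-0.0497$ & 0.0320 & 14.86\\
0.55 & 0.85494 & 0.257619 & 0.81498 & $-0.0168$ & 0.0367 & 22.24\\
0.60 & 0.82914 & 0.245771 & 0.83278 & $-0.0037$ & 0.0415 & 37.50\\
0.63 & 0.81288 & 0.239076 & 0.84219 & $-0.0006$ & 0.0443 & 57.14\\ \hline
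0.65 & 0.80173 & 0.234774 & 0.84801 & $+0.0004$ & 0.0462 & \\
0.70 & 0.77285 & 0.224539 & 0.86115 & $+0.0009$ & 0.0509 & \\
0.75 & 0.74264 & 0.214992 & 0.87258 & $+0.0003$ & 0.0554 & \\
0.80 & 0.71126 & 0.206070 & 0.88259 & $-0.0005$ & 0.0597 & \\
0.85 & 0.67888 & 0.197714 & 0.89141 & $-0.0009$ & 0.0637 & \\
0.90 & 0.64565 & 0.189875 & 0.89922 & $-0.0010$ & 0.0673 & \\
1.00 & 0.57733 & 0.175574 & 0.91240 & $-0.0006$ & 0.0732 & \\
1.10 & 0.50764 & 0.162871 & 0.92305 & $+0.0001$ & 0.0770 & \\
1.20 & 0.43784 & 0.151527 & 0.93178 & $+0.0005$ & 0.0783 & \\
1.30 & 0.36915 & 0.141347 & 0.93905 & $+0.0003$ & 0.0769 & \\
1.40 & 0.30259 & 0.132172 & 0.94516 & $-0.0001$ & 0.0726 & \\
1.50 & 0.23896 & 0.123872 & 0.95036 & $-0.0004$ & 0.0655 & \\
1.60 & 0.17881 & 0.116336 & 0.95482 & $-0.0005$ & 0.0555 & \\
1.70 & 0.12227 & 0.109470 & 0.95867 & $-0.0001$ & 0.0426 & \\
1.80 & 0.06907 & 0.103197 & 0.96204 & $+0.0003$ & 0.0269 & \\
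1.90 & 0.01838 & 0.097449 & 0.96499 & $+0.0001$ & 0.0080 & \\
1.937 & 0 & 0.095443 & 0.96599 & $-0.0003$ & 0 & \\ \hline
\end{tabular}
\caption{\it The weight, the kernels (with $m_\tau=1.77686$~GeV), the residual of Eq.~(\ref{fit}) and the ratio $g$ of Eq.~(\ref{g}). The last column is the two-pion spectrum of Eq.~(\ref{ff}).}\label{tab:fun}
\end{table}

We integrate Eq.~(\ref{fit}) using Eq.~(\ref{conv}). Removing the factor $M_Z^2/(M_Z^2-s)$ lowers the first entry of Table~\ref{tab:knt} to 57.873. The four kernels then contribute
\begin{equation}
-57.474+135.153+114.293-157.741=34.231\,.
\end{equation}
Experimental errors are not amplified in this sum, because all four terms refer to the same spectrum. Rounding errors are independent. Summing the individual KNT channels instead of subtracting from the totals changes the result by 0.02, which we take as the rounding error.

Above 0.63~GeV the spectrum is positive and $\int d\rho<53$. The residual therefore contributes less than 0.058 there, whatever the shape of the spectrum. We use this bound as an error.

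Below 0.63~GeV only the two-pion channel matters. For the residual alone it is enough to use a monopole form factor,
\begin{equation}\label{ff}
R=\frac14\Big(1-\frac{4m_\pi^2}{s}\Big)^{3/2}\Big(1-\frac{s}{0.55}\Big)^{-2}.
\end{equation}
This gives $\amu=0.84$ below 0.305~GeV and $134$ below 0.63~GeV. The KNT values are 0.87~\cite{KNT} and 131.2~\cite{WP20}, so both agree within 4\%. Simpson's rule on Table~\ref{tab:fun} gives $\int\epsilon\,d\rho=-0.406$ between 0.30 and 0.60~GeV. The two end intervals add $-0.013$ and $-0.003$. We assign 10\% to the total $-0.422$ and obtain
\begin{equation}\label{IK}
I_{\rm KNT}=33.809\pm0.073\,.
\end{equation}
This error refers only to the reconstruction of the integral. The same steps applied to the second row of Table~\ref{tab:knt} give $I_{\rm KNT}^{\pi\pi}=25.27$.

\subsection*{\it Elimination of the Two-Pion Normalization}

Define the ratio of the weights of $I$ and $\amu$,
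\begin{equation}\label{g}
g(s)=\frac{s\,p(x)}{8.64375\,\hat K_\mu(s)}\quad(s<s_0)\,,\qquad g(s)=0\quad(s>s_0)\,.
\end{equation}
Table~\ref{tab:fun} shows that $0\le g\le0.0783$. Let $d\nu(s)$ be the difference between the true and the KNT integrands of $\amu$. Then $\int d\nu=\amu-692.78$ and $\int g\,d\nu=I-I_{\rm KNT}$. For any constant $\lambda$ we have the identity
\begin{equation}\label{anchor}
I=I_{\rm KNT}+\lambda\,(\amu-692.78)+\int(g-\lambda)\,d\nu\,.
\end{equation}
We set $\lambda=0.050$, the mean of $g$ over the two-pion channel ($25.27/504.33=0.0501$). A change in the normalization of that channel then drops out of the last term: a 5\% change leaves 0.003. We take this term to be zero, with two errors.

{\it Two-pion shape.} The function $g-\lambda$ changes sign at 0.69~GeV. Weighted with the two-pion integrand of $\amu$, it integrates to about $-2.2$ below 0.63~GeV by Eq.~(\ref{ff}), and to a further $-0.2$ up to its zero. A change of 1\% in the cross section below 0.69~GeV, relative to that above, thus moves $I$ by 0.024. We allow 3\%, which gives 0.07. For comparison, KNT and the other evaluations in Ref.~\cite{WP20} differ by 1.3\% below 0.63~GeV.

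{\it All other data.} Everywhere $|g-\lambda|\le0.050$. If the errors of different points are independent or positively correlated, the error of the last term in Eq.~(\ref{anchor}) is at most 0.050 times the corresponding error of $\amu$. This gives $0.050\,(2.42^2-1.91^2)^{1/2}=0.074$, where 1.91 is the two-pion error~\cite{KNT}. The estimate is generous, since $|g-\lambda|\simeq0.01$ at the $\omega$ and $0.02$ at the $\phi$. It also exceeds the effect, 0.05, of replacing the inclusive data by QCD between 1.8 and 3.7~GeV, which changes $\amu$ by 1.0~\cite{WP20}.

The CMD-3 data test the cancellation. Substituting them into the KNT compilation shifts $\amu$ by 21.7 and $a_\tau^{\rm had}$ by 7.4~\cite{DKMP}. Let $h=2.6873\,sK_\tau/\hat K_\mu$ be the ratio of these two weights. Table~\ref{tab:fun} gives $g=0.160\,h-0.0045$ within 0.002 below 0.9~GeV, where about 95\% of the two-pion contribution lies. The shift of $I$ is therefore
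\[
0.160\times7.4-0.0045\times21.7=1.09\pm0.05\,,
\]
while $\lambda\times21.7=1.085$. A choice of data that moves the ordinary dispersion integral by 1.4 leaves Eq.~(\ref{anchor}) unchanged within 0.05.

With Eq.~(\ref{amu}) we arrive at
\begin{equation}\label{I}
I=33.809+0.050\times24.22=35.020\pm0.153\,.
\end{equation}

\section{Evaluation of $\dah$}

The remaining inputs are
\begin{align*}
\alpha_s(M_Z^2)&=0.11873\pm0.00056~\cite{ALPHA},\\
m_c(3~{\rm GeV})&=(0.9841\pm0.0051)~{\rm GeV}~\cite{HPQCD},\\
\hat m_b&=(4.183\pm0.007)~{\rm GeV}~\cite{PDG}.
\end{align*}
The charm mass is renormalized nonperturbatively at scales near 3~GeV. It depends only weakly on $\alpha_s$, and we treat the two as uncorrelated.

The conversion to $\hat m_c$ does depend on $\alpha_s$. With four flavours,
\[
m_c\propto a^{12/25}\,(1+1.014\,a+1.389\,a^2+1.091\,a^3+5.83\,a^4)\,.
\]
For $\delta\alpha_s=0$ the coupling is $a=0.08148$ at 3~GeV and $0.12568$ at 1.27~GeV. Thus $m_c(1.27~{\rm GeV})=1.2785$~GeV and $\hat m_c=1.2760$~GeV.

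The ${\cal O}(\alpha)$ matching constant of Ref.~\cite{EF} is the one for a mass that is on shell with respect to QED. We therefore multiply the running mass by $1+\frac{4\alpha}{9\pi}\big[1+\frac34\ln(9/\hat m_c^2)\big]$, which raises $\hat m_c$ by 0.0021~GeV. Differentiating the running gives
\begin{equation}\label{mc}
\hat m_c=1.2781+9.0\,\delta\alpha_s+0.91\,\delta m_c\,,\qquad\delta m_c=m_c(3~{\rm GeV})-0.9841\,.
\end{equation}
This lowers the $\alpha_s$ slope of $H$ from 347 to 167. Equations~(\ref{series}) and (\ref{rg}) add a slope of 78, so the total is 245.

Table~\ref{tab:sum} lists all contributions. The QED term follows from the ${\cal O}(a)$ terms of Eqs.~(\ref{series}) and (\ref{rg}) with $a\to\alpha/4\pi$. The gluon condensate enters Eq.~(\ref{npmom}) as $+4.36\,G$ and Eq.~(\ref{H}) as $-1.8\,G$, so its error partly cancels.

\begin{table}[t]
\centering
\begin{tabular}{lrl}\hline
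Contribution & Value & Error\\ \hline
Moment of the KNT spectrum, Eq.~(\ref{IK}) & 33.809 & 0.073\\
$\lambda\,(\amu-692.78)$ & 1.211 & 0.088\\
Two-pion shape & 0 & 0.070\\
All other data & 0 & 0.074\\ \hline
Perturbative contour integral, Eq.~(\ref{series}) & 49.632 & 0.050\\
Running from $s_0$ to $4~{\rm GeV}^2$, Eq.~(\ref{rg}) & 1.109 & \\
QED correction & 0.011 & \\
Strange quark mass, Eq.~(\ref{massmom}) & $-0.102$ & 0.020\\
Quark condensates & $-0.048$ & 0.024\\
Dimension six & $-0.018$ & 0.018\\
Virtual heavy quarks, Eq.~(\ref{virt}) & $-0.011$ & 0.010\\
Duality violation & 0 & 0.030\\
Gluon condensate, $0.052-0.022$ & 0.030 & 0.031\\
$H$ at $\delta\alpha_s=0$ and $G=0$ & 192.544 & 0.050\\ \hline
$245\,\delta\alpha_s$ & 0.056 & 0.137\\
Charm and bottom masses & 0 & 0.093\\ \hline
Total & 278.22 & 0.24\\ \hline
\end{tabular}
\caption{\it Contributions to $\dah\times10^4$. The three blocks give the experimental, theoretical and parametric errors, which are added in quadrature.}\label{tab:sum}
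\end{table}

Two comparisons check the light-quark part, for which Table~\ref{tab:sum} gives $\dal=85.65\pm0.18$ at $\delta\alpha_s=0$.
\begin{itemize}
\item Take $p=1$, with the theoretical term of Ref.~\cite{EF}, and rescale the two-pion channel by 4.8\% to match Eq.~(\ref{amu}). This gives $57.88+1.65+1.08+24.89=85.50$, where 1.08 is the QCD contribution between 1.937 and 2~GeV. The error is about 0.4.
\item The estimate made in Ref.~\cite{EF} from BMW lattice results gives $60.13+25.61=85.74\pm0.22$. It uses neither $e^+e^-$ data nor the muon anomaly.
\end{itemize}

\section{Results}

With the main inputs left free, our result is
\begin{equation}\label{master}
\dah\times10^4=278.17+0.050\,(\amu-717.0)+245\,\delta\alpha_s-18.2\,\delta m_c\pm0.16\,.
\end{equation}
We insert Eq.~(\ref{amu}) and the parameters of Section~7, and add $\Delta\alpha_{\rm lep}=314.98$ and $\Delta\alpha_{\rm top}=-0.72$~\cite{lep}. This yields
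\begin{equation}\label{final}
\boxed{\begin{aligned}
\dah&=(278.22\pm0.15_{\rm exp}\pm0.09_{\rm theo}\pm0.17_{\rm par})\times10^{-4},\\
\alpha^{-1}(M_Z^2)&=128.917\pm0.003\,.
\end{aligned}}
\end{equation}
The total error corresponds to $0.8\times10^{-5}$ in $\sin^2\theta_{\rm eff}^{\rm lept}$ and 0.4~MeV in $M_W$.

The value agrees with the Mainz result, $278.21\pm0.49$, and has half its error. It lies 2.3 standard deviations above that of Ref.~\cite{Narison}. With the KNT value of $\amu$, Eq.~(\ref{master}) gives 277.01, so that more than half of the difference from the standard dispersive results is due to the larger $\amu$.

Part of the gain comes from the recent values of $\alpha_s$ and $m_c$. The error of the light-quark term, 0.18, is almost independent of them. It may be compared with the Mainz lattice error of 0.34, although that includes part of the charm contribution. If the errors on $\alpha_s$ and $m_c$ are enlarged to 0.0009 and 0.010~GeV, our total error becomes 0.34.

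As usual, the theoretical errors are estimates and not rigorous bounds. Besides the validity of the OPE on the circle, Eq.~(\ref{final}) rests on two assumptions.

The first is that no new physics contributes to the muon anomaly. In a Standard Model fit this is part of the hypothesis, but the anomaly must not then be counted a second time. The assumption can be dropped by using a calculated $\amu$ in Eq.~(\ref{master}). The lattice average $713.2\pm6.1$~\cite{WP25} gives $278.03\pm0.38$. The hybrid value $714.1\pm3.3$~\cite{BMW} gives $278.08\pm0.28$.

The second is that the deficit of the KNT value of $\amu$ lies in the two-pion channel, the other data being correct within the errors assigned above. The CMD-3 measurement supports this. Without this assumption, suppose only that the missing cross section is nowhere negative. Then $0\le g\le0.0783$ gives $0\le I-I_{\rm KNT}\le1.90$. Up to the remaining errors,
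\begin{equation}
277.0\le\dah\times10^4\le278.9\,,
\end{equation}
wherever the missing cross section is located. The ordinary dispersion relation gives no such upper limit, because its weight relative to that of $\amu$ grows in proportion to $s$.

\section{Conclusions}

A cubic spectral moment, fixed by four published dispersion integrals and by the measured muon anomaly, determines the light-quark contribution to the running of $\alpha$. The normalization of the $\pi^+\pi^-$ cross section, which has prevented a precise dispersive evaluation since the CMD-3 measurement, cancels. Within the Standard Model we obtain $\dah=(278.22\pm0.24)\times10^{-4}$ and $\alpha^{-1}(M_Z^2)=128.917\pm0.003$. The error is ten times smaller than in Ref.~\cite{DH} and about half that of the best recent determinations. Its largest component now comes from $\alpha_s$.

\end{document}
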